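\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Calabi--Yau algebras with a prescribed Koszul retract}
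\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Koszul algebra of global dimension $n$ is a retract of a Koszul bimodule $(n+1)$-Calabi--Yau algebra of Gorenstein parameter $1$. The construction is explicit and adds no vertices to the quiver. It follows that Artin--Schelter regular algebras, when no condition is put on their growth, need not be domains. We exhibit a connected Koszul $3$-Calabi--Yau algebra on seven generators which has non-zero nilpotent elements.

We then use the construction to show that Gabriel's criterion has no effective analogue in higher dimension. For each $n\geq 2$, no algorithm decides whether a finite-dimensional algebra is $n$-representation-infinite. Likewise, no algorithm decides whether a cubic potential defines a $3$-Calabi--Yau algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The preprojective algebra of a connected non-Dynkin quiver $Q$ is a $2$-Calabi--Yau algebra, and it has the path algebra $kQ$ as a retract. In higher Auslander--Reiten theory, the place of $kQ$ is taken by the $n$-representation-infinite algebras of Herschend, Iyama and Oppermann \cite{HIO14}. These are the finite-dimensional algebras which occur as the degree $0$ part of a bimodule $(n+1)$-Calabi--Yau algebra of Gorenstein parameter $1$ \cite{Kel11,MM11,HIO14,AIR15}. For $n=1$ they are recognised by Gabriel's theorem. For $n\geq2$ no such criterion is known, and most examples come from tensor products, tilting bundles or McKay quivers (see, e.g., \cite{HIO14,AIR15,DG24,Dra25}).

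Thibault \cite{Thi20} proved that tensor products of Koszul Calabi--Yau algebras, and many skew-group algebras, are not higher preprojective. The obstruction is the same in each case: a grading of Gorenstein parameter $1$ must have an infinite-dimensional degree $0$ part. He asked whether the theory should be enlarged to include such gradings. Keller's Calabi--Yau completion \cite{Kel11} applies to any homologically smooth algebra, but its output is a dg algebra, usually with homology in non-zero degrees. So it does not tell us how large the enlarged theory is.

\begin{question*}
Which algebras occur inside Calabi--Yau algebras of Gorenstein parameter $1$? What does the Calabi--Yau property force on the multiplication, and how can it be recognised?
\end{question*}

A graded retract of a Koszul Calabi--Yau algebra is Koszul and has finite global dimension. Our main result says that there is no other constraint.

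\begin{thma}[Theorem \ref{thm:main} \& Corollary \ref{cor:beilinson}]
Let $n\geq1$ and let $\Lambda=kQ/I$ be a Koszul algebra of global dimension at most $n$, not necessarily finite-dimensional.
\begin{enumerate}[a)]
\item $\Lambda$ is a graded retract of a Koszul bimodule $(n+1)$-Calabi--Yau algebra $A$ whose quiver has the same vertices as $Q$.
\item $A$ has a second grading, of Gorenstein parameter $1$, such that $\Lambda$ is a retract of the degree $0$ part.
\item The Beilinson algebra $\bigoplus_{0\leq i\leq j\leq n}\Lambda_{j-i}$ is a retract of an $n$-representation-infinite algebra.
\end{enumerate}
\end{thma}

The dimension $n+1$ cannot be lowered in general (Remark \ref{rem:sharp}). Theorem A is an analogue for algebras of the reflection trick of Davis \cite{Dav83}, which realises every group with a finite classifying space as a retract of the fundamental group of a closed aspherical manifold. As with that trick, it transfers the behaviour of arbitrary objects to objects with Poincar\'e duality. We give two applications.

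The connected graded twisted Calabi--Yau algebras are the Artin--Schelter regular algebras of \cite{AS87}, with the hypothesis of finite growth left out \cite[Lemma 1.2]{RRZ14}. They are domains in dimension $2$, whatever their growth \cite{Zha98}, and in dimension at most $4$ if they are noetherian \cite{ATV91}. Reyes and Rogalski \cite{RR24} developed a method for proving that Koszul algebras are domains or prime, and applied it to Calabi--Yau algebras of dimension $2$. G\'elinas \cite{Gel26} found regular algebras which are not coherent. To our knowledge, no regular algebra with zero divisors was known.

\begin{thmb}[Corollary \ref{cor:nilpotent} \& Example \ref{ex:seven}]
For every $d\geq3$ there is a connected Koszul bimodule $d$-Calabi--Yau algebra with a non-zero nilpotent element. For $d=3$, one can take the Jacobian algebra of the potential
\[
xyu+(st-ts)v+(sy+yx+xs)w .
\]
\end{thmb}

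These algebras have exponential growth. We make no claim about regular algebras of finite Gelfand--Kirillov dimension, nor about the conjecture of \cite{RR24} that indecomposable twisted Calabi--Yau algebras are prime.

The second application concerns the search for a higher version of Gabriel's criterion.

\begin{thmc}[Theorem \ref{thm:undecidable}]
Consider quivers with relations, and potentials, whose coefficients are rational.
\begin{enumerate}[a)]
\item For each $n\geq2$, no algorithm decides whether an acyclic quiver with quadratic relations defines an $n$-representation-infinite algebra. For $n=2$ this holds already for quivers with three vertices.
\item No algorithm decides whether the Jacobian algebra of a cubic potential on a quiver with one vertex is bimodule $3$-Calabi--Yau.
\end{enumerate}
\end{thmc}

Theorem C rests on the undecidability of the condition ``global dimension at most $2$'' for quadratic algebras, a phenomenon discovered by Anick \cite{Ani85}. We include a short proof of the version that we need.

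We prove Theorem A on the Koszul dual side. There the task is to make a finite-dimensional Koszul algebra $E$ a retract of a symmetric one. The trivial extension $E\ltimes DE$ is symmetric, and it is Koszul if $DE$ has a linear resolution. This use of trivial extensions is familiar in commutative algebra \cite{MSS21,DV23}. The difficulty is that $DE$ need not have a linear resolution. For Stanley--Reisner rings the remedy is to add whiskers \cite{Vil90}, but this depends on a monomial basis. Our substitute is a single commutative bigraded algebra $G$, depending only on $n$, such that the Segre product of $G$ with \emph{any} Koszul algebra $E$ of top degree at most $n$ has the required linearity and retracts onto $E$.

Section 2 collects the facts we use about preprojective algebras, Koszul algebras and superpotentials. Section 3 shows that linearity is preserved by trivial extensions and Segre products. In section 4.1 we construct $G$, and in sections 4.2 and 4.3 we deduce Theorems A and B. Section 5 contains the proof of Theorem C.

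\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $0$, and $\otimes=\otimes_k$. Quivers are finite, and $S=kQ_0$. A \emph{graded algebra over $S$} is an algebra $E=\bigoplus_{i\geq0}E_i$ with $E_0=S$ and all $E_i$ finite-dimensional. It is \emph{connected} if $S=k$. Morphisms between such algebras preserve degrees and are the identity on $S$. We call $E$ a \emph{retract} of $E'$ if there are morphisms $E\to E'\to E$ whose composite is the identity. We write $D$ for the graded $k$-dual, and $M(a)_i=M_{a+i}$.

\section{Preliminaries}

\subsection{Higher preprojective algebras}

Let $\Lambda$ be a finite-dimensional algebra of global dimension at most $n$, let $\Se$ be the Serre functor of its bounded derived category, and put $\Se_n=\Se[-n]$. The algebra $\Lambda$ is \emph{$n$-representation-infinite} if the complex $\Se_n^{-\ell}(\Lambda)$ is a module for all $\ell\geq0$. Its preprojective algebra is $\Pi(\Lambda)=T_\Lambda\Ext^n_\Lambda(D\Lambda,\Lambda)$.

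A positively graded algebra $A$ is \emph{bimodule $d$-Calabi--Yau of Gorenstein parameter $a$} if it has a bounded resolution $P_\bullet$ by finitely generated graded projective bimodules such that
\begin{equation}\label{eq:selfdual}
P_\bullet\cong\Hom_{A^e}(P_\bullet,A^e)[d](-a).
\end{equation}
Forgetting the grading gives the notion of a bimodule $d$-Calabi--Yau algebra. For finite-dimensional modules over such an algebra one has
\begin{equation}\label{eq:serre}
\Ext^i_A(X,Y)\cong D\Ext_A^{d-i}(Y,X),
\end{equation}
see \cite[Proposition 2.4]{AIR15}.

\begin{theorem}[\cite{Kel11,MM11,HIO14,AIR15}]\label{thm:corr}
If $\Lambda$ is $n$-representation-infinite, then $\Pi(\Lambda)$ is bimodule $(n+1)$-Calabi--Yau of Gorenstein parameter $1$. Conversely, if $A$ is bimodule $(n+1)$-Calabi--Yau of Gorenstein parameter $1$ and $\dim_kA_0<\infty$, then $A_0$ is $n$-representation-infinite.
\end{theorem}

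\subsection{Koszul algebras}

Let $E$ be a graded algebra over $S$. Its modules are understood to be graded left modules, bounded below and finite-dimensional in each degree. Put
\[
\tp_i^E(M)=\sup\{\,j\mid \Tor_i^E(S,M)_j\neq0\,\},
\]
which is $-\infty$ if this Tor group vanishes, and in particular if $i<0$.

\begin{definition}
A module $M$ is \emph{$r$-linear} if $M_j=0$ for $j<r$ and $\tp_i^E(M)\leq r+i$ for all $i$. The algebra $E$ is \emph{Koszul} if $S$ is $0$-linear.
\end{definition}

If $M$ is $r$-linear, then its projective cover is generated in degree $r$ and its syzygy is $(r+1)$-linear. An exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{equation}\label{eq:les}
\begin{aligned}
\tp_i(M)&\leq\max\{\tp_i(M'),\tp_i(M'')\},\\
\tp_i(M'')&\leq\max\{\tp_i(M),\tp_{i-1}(M')\},\\
\tp_i(M')&\leq\max\{\tp_i(M),\tp_{i+1}(M'')\}.
\end{aligned}
\end{equation}
In particular, an extension of $r$-linear modules is $r$-linear.

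\begin{lemma}\label{lem:basic}
\begin{enumerate}[a)]
\item If $E$ is Koszul and $M$ is $r$-linear, then $M_{\geq s}$ is $s$-linear for all $s\geq r$.
\item Let $E\to\bar E$ be a surjective morphism such that $\tp_p^E(\bar E)\leq p$ for all $p\leq i$. Then $\tp_p^E(N)\leq r+p$ for all $p\leq i$ and all $r$-linear $\bar E$-modules $N$. In particular, if $\bar E$ is a $0$-linear $E$-module, then $r$-linear $\bar E$-modules are $r$-linear over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), apply (\ref{eq:les}) to $0\to M_{\geq r+1}\to M\to M_r\to0$ and iterate. For b), let $P\to N$ be the projective cover over $\bar E$ and $N'$ its kernel. Then $P$ is a sum of summands of $\bar E(-r)$, so $\tp^E_p(P)\leq r+p$. Since $N'$ is $(r+1)$-linear over $\bar E$, induction on $p$ gives $\tp^E_{p-1}(N')\leq r+p$. Now use (\ref{eq:les}).
\end{proof}

Let $E^!$ be the quotient of $T_S(DE_1)$ by the ideal generated by the image of the dual multiplication $DE_2\to DE_1\otimes_SDE_1$. This is a contravariant functor of $E$, so it preserves retracts. For a quadratic algebra $A=T_SV/\langle R\rangle$, put $K_0=S$, $K_1=V$ and
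\[
K_j(A)=\bigcap_\mu V^{\otimes\mu}\otimes_SR\otimes_SV^{\otimes j-\mu-2}\qquad(j\geq2).
\]
We use the following facts from \cite{BGS96,PP05}. If $A$ is quadratic, then $A^{!!}=A$ and $K_j(A)=D(A^!_j)$, and this space is the degree $j$ part of $\Tor_j^A(S,S)$. A Koszul algebra is quadratic. A quadratic algebra $A$ is Koszul if and only if $A^!$ is, if and only if the Koszul complex $A\otimes_SK_\bullet$ resolves $S$. In that case $A\otimes_SK_\bullet\otimes_SA$ resolves the bimodule $A$, and the global dimension of $A$ is the top degree of $A^!$. Algebras with a quadratic Gr\"obner basis are Koszul. Finally, a retract of a Koszul algebra is Koszul, by functoriality of $\Tor(S,S)$.

\subsection{Superpotentials}

Let $V$ be a finite-dimensional $S$-bimodule. A \emph{superpotential} of degree $d$ is an element $\omega\in V^{\otimes d}$, the tensor power being over $S$, which commutes with $S$ and is multiplied by $(-1)^{d-1}$ under cyclic rotation. Let $W_j\subset V^{\otimes j}$ be the $S$-bimodule spanned by its derivatives of order $d-j$, with $W_j=0$ for $j>d$.

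\begin{theorem}[{\cite[Section 2 and Theorem 6.2]{BSW10}}]\label{thm:BSW}
Let $\omega$ be a superpotential of degree $d\geq2$ and $A=T_SV/\langle W_2\rangle$. If $A$ is Koszul and $W_j=K_j(A)$ for all $j$, then $A$ is bimodule $d$-Calabi--Yau. The self-duality of the Koszul bimodule resolution is induced by the pairings between $W_j$ and $W_{d-j}$ defined by $\omega$.
\end{theorem}

Consequently, if $V$ has a second positive grading in which $\omega$ is homogeneous of degree $a$, then (\ref{eq:selfdual}) holds for that grading with parameter $a$.

\begin{lemma}\label{lem:symmetric}
Let $H$ be a finite-dimensional Koszul algebra over $S$, and let $d\geq2$. Let $\tr$ be a linear form on $H$ supported in degree $d$, such that the pairing $(u,v)\mapsto\tr(uv)$ is non-degenerate and $\tr(uv)=(-1)^{|u||v|}\tr(vu)$. Then $\omega=\tr\in DH_d=K_d(H^!)$ is a superpotential, and $\omega$ and $A=H^!$ satisfy the hypotheses of Theorem \ref{thm:BSW}.
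\end{lemma}

\begin{proof}
The symmetry of $\tr$ for $|u|=0$ says that $\omega$ commutes with $S$. For $|u|=1$ it gives the sign under rotation. The derivatives of $\omega$ of order $d-j$ are the forms $\tr(u\,\cdot)$ on $H_j$, where $u\in H_{d-j}$. By non-degeneracy they fill $DH_j=K_j(H^!)$.
\end{proof}

\section{Trivial extensions and Segre products of Koszul algebras}

The three lemmas of this section are variants of known results; see \cite{MSS21,DV23} for the first, \cite{OHH00} for the second and \cite{BF85,Blu01} for the third. We prove them in the form we need.

For a bimodule $M$ over $B$, we write $B\ltimes M$ for the algebra $B\oplus M$ in which $M^2=0$.

\begin{lemma}\label{lem:trivial}
Let $B$ be a Koszul algebra over $S$, and let $M$ be a graded bimodule which is $1$-linear as a left module. Then $B'=B\ltimes M$ is Koszul.
\end{lemma}

\begin{proof}
We show by induction that $\tp_i^{B'}(B)\leq i$. This is clear for $i=0$. Let $i\geq1$. In the exact sequence $0\to M\to B'\to B\to0$, the algebra $B'$ acts on $M$ through $B$. By the induction hypothesis and Lemma \ref{lem:basic}b),
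\[
\tp_i^{B'}(B)\leq\tp_{i-1}^{B'}(M)\leq1+(i-1).
\]
So $B$ is $0$-linear over $B'$. By Lemma \ref{lem:basic}b) again, so is $S$.
\end{proof}

For the rest of this section, $G=\bigoplus_{i,j\geq0}G_{ij}$ is a \emph{commutative} bigraded algebra with $G_{00}=k$, which is Koszul for the total degree $i+j$. We write $G_{i,*}=\bigoplus_jG_{ij}$ and $Z=G_{0,*}$. The algebra $Z$ is a retract of $G$, with kernel $G_{\geq1,*}$, so it is Koszul. Linearity of a bigraded $G$-module refers to the total degree.

\begin{lemma}\label{lem:retract}
The $G$-module $Z$ is $0$-linear. Hence $G_{\geq1,*}$ is $1$-linear.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be the minimal free resolution of $Z$ over $G$, and $L_\bullet$ that of $k$ over $Z$. View $P_\bullet$ as a complex of $Z$-modules through the inclusion $Z\subset G$. Then $P_\bullet\otimes_ZL_\bullet$ is a minimal complex of free $G$-modules, quasi-isomorphic to $Z\otimes_ZL_\bullet$ and hence to $k$. Since $G$ is Koszul, its $i$-th term is generated in degree $i$. This term has $P_i\otimes_ZL_0=P_i$ as a summand.
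\end{proof}

\begin{definition}
For a graded space $N$ and a bigraded space $L$, the \emph{Segre product} is
\[
N\circ L=\bigoplus_{i,j}N_i\otimes L_{ij}.
\]
It is bigraded by $(i,j)$, and graded by $i+j$.
\end{definition}

If $E$ is a graded algebra over $S$, then so is $E\circ G$. If $N$ is an $E$-module and $L$ a bigraded $G$-module, then $N\circ L$ is a module over $E\circ G$. This construction is exact in both variables.

\begin{lemma}\label{lem:segre}
Let $E$ be a Koszul algebra over $S$ and $B=E\circ G$. If $N$ is a $0$-linear $E$-module, then $N\circ G$ is a $0$-linear $B$-module. In particular, the quotient algebra $S\circ G=S\otimes Z$ is a $0$-linear $B$-module, and $B$ is Koszul.
\end{lemma}

\begin{proof}
Say that $(N,L)$ is an \emph{$r$-pair} if $L$ is an $r$-linear bigraded $G$-module and, for some $c$, the $E$-module $N$ is $c$-linear and $L_{i,*}=0$ for $i<c$. We prove by induction on $p$ that
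\[
\tp_p^B(N\circ L)\leq r+p\qquad\text{for all $r$ and all $r$-pairs }(N,L).
\]
There is nothing to prove for $p=-1$. Let $p\geq0$.

Suppose first that $L$ is free on one generator of bidegree $(a,b)$, where $a+b=r$ and $a\geq c$. Then $N\circ L=N_{\geq a}\circ L$, and $N_{\geq a}$ is $a$-linear by Lemma \ref{lem:basic}a). Let $P\to N_{\geq a}$ be the projective cover. Its kernel $N'$ is $(a+1)$-linear, and we have an exact sequence
\[
0\to N'\circ L_{\geq a+1,*}\to P\circ L\to N\circ L\to0 .
\]
The module $P$ is a sum of modules $Ee(-a)$ with $e\in S$ idempotent, and $Ee(-a)\circ L=Be(-r)$. So $P\circ L$ is projective and generated in degree $r$. By Lemma \ref{lem:retract}, $(N',L_{\geq a+1,*})$ is an $(r+1)$-pair. The bound now follows from (\ref{eq:les}) and the induction hypothesis.

For general $L$, let $P'\to L$ be the minimal bigraded free cover, with kernel $L'$. The previous case applies to the summands of $P'$, and $(N,L')$ is an $(r+1)$-pair. Apply (\ref{eq:les}) to
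\[
0\to N\circ L'\to N\circ P'\to N\circ L\to0 .
\]
This completes the induction.

Taking $L=G$ proves the first claim, and $N=S$ gives the second. Since $S\otimes Z$ is Koszul, so is $B$, by Lemma \ref{lem:basic}b).
\end{proof}

\section{Construction of the Calabi--Yau algebra}

\subsection{A commutative model}

To have $E$ as a retract of $E\circ G$, we need the polynomial ring $k[y]$ to be a retract of $G$. To control the dual of $E\circ G$, we need finite-dimensional linear quotients which detect all elements of small degree. The homogeneous coordinate ring of the vertices of a cube has both features.

\begin{lemma}\label{lem:cube}
Let $m\geq0$, and put
\[
F=k[y_0,\dots,y_m]/\langle y_j^2-y_0y_j\mid1\leq j\leq m\rangle .
\]
For $1\leq a\leq2^m$, let $\ell_a=ay_0+\sum_{j=1}^m2^{j-1}y_j$ and $F^a=F/\ell_aF$.
\begin{enumerate}[a)]
\item $F$ is Koszul and has $k[y]$ as a retract.
\item Each $F^a$ is a $0$-linear $F$-module, and $F^a_i=0$ for $i>m$.
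\item The map $F_i\to\bigoplus_aF^a_i$ is injective for $i\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations form a Gr\"obner basis with leading terms $y_j^2$, so $F$ is Koszul. Send $y$ to $y_0$, and in the other direction send $y_0$ to $y$ and the remaining variables to $0$. This proves a).

The monomials $y_0^c\prod_{j\in J}y_j$, with $J\subset\{1,\dots,m\}$, form a basis of $F$. Setting $y_0=1$ therefore identifies $F_i$ with the space of polynomial functions of degree at most $i$ on the set $\{0,1\}^m$. For $i\geq m$ this is the space of all functions. The value of $\ell_a$ at a point $p$ is $a+b(p)$, where $b(p)=\sum_j2^{j-1}p_j$ runs once through $0,\dots,2^m-1$. These values are non-zero. So multiplication by $\ell_a$ is injective on $F$, and it maps $F_{i-1}$ onto $F_i$ when $i>m$. This proves b).

For c), let $i\leq m$ and suppose that $f\in F_i$ lies in $\ell_aF$ for every $a$. Then each function $f/\ell_a$ has degree less than $m$, so its alternating sum over the cube vanishes:
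\[
\sum_{p\in\{0,1\}^m}\frac{(-1)^{p_1+\dots+p_m}f(p)}{a+b(p)}=0\qquad(1\leq a\leq2^m).
\]
The Cauchy matrix $\bigl(1/(a+b)\bigr)_{a,b}$ is invertible, so $f=0$.
\end{proof}

In the next statement, $G_{i,*}$ is regarded as a module over $Z=G_{0,*}$, graded by the second degree.

\begin{proposition}\label{prop:model}
For each $n\geq0$ there is a commutative bigraded Koszul algebra $G=G^{(n)}$, defined over $\mathbb Q$, with the following properties.
\begin{enumerate}[a)]
\item The algebra $k[y]$, with $y$ of bidegree $(1,0)$, is a bigraded retract of $G$.
\item For each $i\geq0$, the $Z$-module $D(G_{i,*})$ is $(-\max\{n-i,0\})$-linear. In particular $G_{ij}=0$ for $j>\max\{n-i,0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G^{(0)}=k[y]$. Suppose that $G=G^{(m)}$ has been constructed. Take $F$ and $F^a$ from Lemma \ref{lem:cube}, for the same $m$, and define
\[
G'=G^{(m+1)}=(F\circ G)\ltimes\bigoplus_{a=1}^{2^m}(F^a\circ G)\,\varepsilon_a ,
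\]
where each $\varepsilon_a$ is a symbol of bidegree $(0,1)$. This algebra is commutative and bigraded. By Lemma \ref{lem:segre}, the algebra $F\circ G$ is Koszul and each $F^a\circ G$ is a $0$-linear module over it. So $G'$ is Koszul by Lemma \ref{lem:trivial}. It retracts onto $F\circ G$, which retracts onto $k[y]\circ k[y]=k[y]$. This proves a).

Let $C=k[\varepsilon_1,\dots,\varepsilon_{2^m}]/\langle\varepsilon_1,\dots,\varepsilon_{2^m}\rangle^2$. Consider the $C$-modules
\[
Y_i=F_i\oplus\bigoplus_aF^a_i\,\varepsilon_a ,
\]
which lie in degrees $0$ and $1$, and on which $\varepsilon_a$ acts by the projection $F_i\to F_i^a\varepsilon_a$. By construction,
\[
G'_{0,*}=Z\otimes C\qquad\text{and}\qquad G'_{i,*}=G_{i,*}\otimes Y_i
\]
as modules over $Z\otimes C$.

The algebra $C$ is Koszul. A $C$-module generated in a single degree $r$ is $r$-linear, because its syzygy is concentrated in degree $r+1$. If $i>m$, then $Y_i=F_i$, so $DY_i$ is $0$-linear. If $i\leq m$, then by Lemma \ref{lem:cube}c) no non-zero element of degree $0$ in $Y_i$ is killed by all the $\varepsilon_a$. So $DY_i$ is generated in degree $-1$, and is $(-1)$-linear.

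The tensor product of linear resolutions over $Z$ and over $C$ is a linear resolution over $Z\otimes C$. Hence $D(G'_{i,*})$ is $0$-linear if $i>m$, and $(-(m-i)-1)$-linear if $i\leq m$. This is b) for $n=m+1$.
\end{proof}

\subsection{The retraction theorem}

Fix $n\geq1$ and $G=G^{(n)}$. Let $E$ be a graded algebra over $S$ with $E_i=0$ for $i>n$, and put
\[
B=E\circ G=\bigoplus_{i=0}^nE_i\otimes G_{i,*}.
\]
By Proposition \ref{prop:model}, the algebra $B$ vanishes in degrees greater than $n$, and it has $E=E\circ k[y]$ as a retract.

\begin{proposition}\label{prop:linear}
The left $B$-module $DB$ is generated in degree $-n$. If $E$ is Koszul, then $B$ is Koszul and $DB$ is $(-n)$-linear.
\end{proposition}

\begin{proof}
Filter $B$ by the ideals $B_{\geq i,*}$. Dually, $DB$ has a finite filtration with subquotients
\[
DE_i\otimes D(G_{i,*}),\qquad0\leq i\leq n,
\]
on which $B$ acts through its quotient $S\otimes Z$. The $S$-module $DE_i$ lies in degree $-i$, and $D(G_{i,*})$ is $(i-n)$-linear over $Z$. So every subquotient is $(-n)$-linear over $S\otimes Z$. This gives the first claim.

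If $E$ is Koszul, then by Lemma \ref{lem:segre} the algebra $B$ is Koszul and $S\otimes Z$ is $0$-linear over $B$. By Lemma \ref{lem:basic}b), the subquotients are $(-n)$-linear over $B$. Hence so is $DB$.
\end{proof}

Let $M=DB(-n-1)$, which lies in degrees $1,\dots,n+1$. We give it the bimodule structure
\[
(bfb')(x)=(-1)^{n|b|}f(b'xb),\qquad b,b',x\in B,\quad f\in M,
\]
and define
\begin{equation}\label{eq:hat}
\widehat E=B\ltimes M,\qquad\tr(b+f)=f(1).
\end{equation}
Then $\widehat E$ is a finite-dimensional graded algebra over $S$ which has $B$, and hence $E$, as a retract. If $b\in B_j$ and $f\in M_{n+1-j}=DB_j$, then
\[
\tr(fb)=f(b)\qquad\text{and}\qquad\tr(bf)=(-1)^{nj}f(b)=(-1)^{j(n+1-j)}f(b).
\]
So $\tr$ is supported in degree $n+1$, and it is non-degenerate and symmetric in the sense of Lemma \ref{lem:symmetric}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a Koszul algebra over $S$ of global dimension at most $n$. Put $E=\Lambda^!$ and $A=(\widehat E)^!$.
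\begin{enumerate}[a)]
\item $A$ is a Koszul bimodule $(n+1)$-Calabi--Yau algebra over $S$, and $\Lambda$ is a retract of $A$.
\item $A$ has a second grading of Gorenstein parameter $1$. Its degree $0$ part is $B^!$, and $\Lambda$ is a retract of $B^!$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $E$ is Koszul and vanishes above degree $n$. Multiplying the degree $j$ part of $M$ by $(-1)^{nj}$ removes the sign from the left action. So $M$ is $1$-linear as a left module, by Proposition \ref{prop:linear}. By Lemma \ref{lem:trivial}, $\widehat E$ is Koszul. Lemma \ref{lem:symmetric} and Theorem \ref{thm:BSW} now show that $A$ is Koszul and bimodule $(n+1)$-Calabi--Yau. Applying $(-)^!$ to the retractions $\widehat E\to B\to E$ and their sections shows that $\Lambda$ is a retract of $B^!$, and $B^!$ a retract of $A$.

The generators of $A$ are $DB_1\oplus DM_1$. Put the first summand in degree $0$ and the second in degree $1$. Since $M^2=0$, the relations $DB_2$ have degree $0$, the relations $DM_2$ have degree $1$, and the superpotential $\omega=\tr\in DM_{n+1}$ has degree $1$. So the Gorenstein parameter is $1$, and the degree $0$ part is $T_S(DB_1)/\langle DB_2\rangle=B^!$.
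\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that a connected Koszul algebra $\Lambda$ of global dimension $n$ is a retract of a connected Koszul $d$-Calabi--Yau algebra $A\neq\Lambda$. The algebra $A^!$ is Frobenius with socle $A^!_d$, so the non-zero kernel of $A^!\to\Lambda^!$ contains $A^!_d$. Thus $n<d$. So the dimension in Theorem \ref{thm:main} is the least possible, unless $\Lambda$ is already Calabi--Yau.
\end{remark}

\begin{remark}
If we omit the sign in the definition of $M$, then $\widehat E$ is a symmetric algebra in the usual sense, and it is commutative when $E$ is. So every commutative artinian Koszul algebra of top degree $n$ is a retract of a commutative artinian Gorenstein Koszul algebra of socle degree $n+1$.
\end{remark}

We now pass to finite-dimensional algebras. Let $A=kQ/I$ be graded by path length. Let $\tilde Q$ be the quiver with vertices $Q_0\times\Z/(n+1)$, which has an arrow $(p,i)\to(q,i+1)$ for each arrow $p\to q$ of $Q$ and each $i$. Let $\tilde A$ be the quotient of $k\tilde Q$ by all lifts of homogeneous elements of $I$. A minimal resolution of $S$ over $A$ lifts to minimal resolutions of the vertex simples over $\tilde A$. So $\tilde A$ is Koszul if and only if $A$ is.

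Grade $\tilde A$ by putting the arrows from level $n$ to level $0$ in degree $1$, and the others in degree $0$. The degree $0$ part is the \emph{Beilinson algebra}
\[
\nabla_nA=\bigoplus_{0\leq i\leq j\leq n}A_{j-i}.
\]

\begin{corollary}\label{cor:beilinson}
In the situation of Theorem \ref{thm:main}, the algebra $\nabla_nA$ is $n$-representation-infinite and has $\nabla_n\Lambda$ as a retract.
\end{corollary}

\begin{proof}
The superpotential $\omega$ has degree $n+1$, so the sum of its lifts is a superpotential on $\tilde Q$. The spaces $W_j$ and $K_j$ of $\tilde A$ are the lifts of those of $A$. So Theorem \ref{thm:BSW} applies to $\tilde A$. A path of length $n+1$ in $\tilde Q$ contains exactly one arrow of degree $1$, so the Gorenstein parameter is $1$. Now use Theorem \ref{thm:corr}. The retraction exists because $\nabla_n$ is a functor.
\end{proof}

\subsection{Zero divisors}

\begin{corollary}\label{cor:nilpotent}
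For every $d\geq3$ there is a connected Koszul bimodule $d$-Calabi--Yau algebra with a non-zero element of square zero.
\end{corollary}

\begin{proof}
The algebra $\Lambda=k\langle x,y\rangle/\langle xy\rangle$ is Koszul of global dimension $2$. In it, $yx\neq0$ and $(yx)^2=0$. Apply Theorem \ref{thm:main} with $n=d-1$.
\end{proof}

For $d=3$ the general construction uses fifteen generators. Here is a smaller example, which can be checked without the results above.

\begin{example}\label{ex:seven}
Let $A$ be the Jacobian algebra of
\[
\Phi=xyu+(st-ts)v+(sy+yx+xs)w .
\]
Order the words of each length lexicographically, with $s>x>t>y>u>v>w$. The relations are the following cyclic derivatives, each written with its leading word first:
\begin{gather*}
\partial_u\Phi=xy,\qquad\partial_v\Phi=st-ts,\qquad\partial_w\Phi=sy+xs+yx,\qquad\partial_t\Phi=-sv+vs,\\
\partial_x\Phi=sw+yu+wy,\qquad\partial_y\Phi=xw+ux+ws,\qquad\partial_s\Phi=tv+yw-vt+wx.
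\end{gather*}
The seven leading words are distinct, and their only overlap is $stv$. Put
\[
\omega=\sum_aa\,\partial_a\Phi=\sum_a(\partial_a\Phi)\,a .
\]
The summands $s\,\partial_s\Phi$ and $(\partial_v\Phi)\,v$ have leading word $stv$, and the other twelve summands have smaller leading words. So this identity resolves the overlap. By the diamond lemma \cite{Ber78}, the relations form a Gr\"obner basis, and $A$ is Koszul.

Now $\dim K_j(A)$ is the number of words of length $j$ all of whose subwords of length $2$ are leading words. These numbers are $1,7,7,1,0,\dots$. The first derivatives of the superpotential $\omega$ are linearly independent. By cyclic symmetry, its second derivatives therefore span the space of generators. So $W_j=K_j(A)$ for all $j$, and $A$ is bimodule $3$-Calabi--Yau by Theorem \ref{thm:BSW}.

The word $yx$ is not a leading word, so it is non-zero in $A$. Its square is $y(xy)x=0$. The Hilbert series of $A$ is $(1-7z+7z^2-z^3)^{-1}$.
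\end{example}

\section{Recognition of higher representation-infinite algebras}

The algebra $\widehat E$ of (\ref{eq:hat}) is defined whether or not $E$ is Koszul. For $n=2$ we show that it turns Koszulity into the Calabi--Yau property. We then encode an undecidable problem in Koszulity.

\subsection{Reduction to quadratic algebras}

\begin{proposition}\label{prop:reduction}
Let $\Lambda$ be a connected quadratic algebra with $\Lambda^!_3=0$. Put $n=2$, $E=\Lambda^!$ and $A=(\widehat E)^!$. Then $A$ is the Jacobian algebra of a cubic potential, and the following are equivalent.
\begin{enumerate}[a)]
\item $\Lambda$ is Koszul.
\item $A$ is bimodule $3$-Calabi--Yau.
\item $\nabla_2A$ is $2$-representation-infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $B$ is generated in degree $1$, because $E$ and $G$ are. The module $M$ is generated in degree $1$ by Proposition \ref{prop:linear}. So $\widehat E$ is generated in degree $1$. Let $V=D\widehat E_1$, and let $\omega\in V^{\otimes3}$ be the cyclically invariant tensor given by $(u_1,u_2,u_3)\mapsto\tr(u_1u_2u_3)$. The space of relations of $A$ is $D\widehat E_2\subset V\otimes V$. Since $\tr$ is non-degenerate, the derivatives $\partial_a\omega$ form a basis of this space as $a$ runs through a basis of $V$. So $A$ is a Jacobian algebra, and $0\neq\omega\in K_3(A)$. As before, $\Lambda$ is a retract of $A$.

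Theorem \ref{thm:main} and Corollary \ref{cor:beilinson} show that a) implies b) and c).

Assume b). By (\ref{eq:serre}), the space $\Tor_3^A(k,k)$ is one-dimensional and $\Tor_i^A(k,k)=0$ for $i>3$. Hence $\Tor_3^A(k,k)=K_3(A)$ lies in degree $3$. Since $A$ is quadratic, it is Koszul, and so is its retract $\Lambda$.

Assume c). The algebra $\nabla_2A$ has three vertices $0,1,2$ and global dimension $2$. It has a copy of $V$ as arrows from $0$ to $1$ and another from $1$ to $2$, and the $\partial_a\omega$ as minimal relations. By \cite[Theorem 6.10]{Kel11} or \cite[Theorem C]{Thi20}, its preprojective algebra is obtained by adding an arrow $a'$ from $2$ to $0$ for each relation $\partial_a\omega$ and taking the Jacobian algebra of $\sum_aa'\,\partial_a\omega$. This is the algebra $\tilde A$ of section 4.2. So $\tilde A$ is $3$-Calabi--Yau by Theorem \ref{thm:corr}. By (\ref{eq:serre}), its space $\Tor_3$ between the vertex simples has total dimension $3$, and the higher Tor groups vanish. The three lifts of $\omega$ are independent elements of $K_3(\tilde A)$. So $\tilde A$ is Koszul. Therefore $A$ and $\Lambda$ are Koszul.
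\end{proof}

\subsection{Undecidability}

Let $U=k^3$ and $g_1,\dots,g_m\in GL(U)$. Let $H\subset U$ be a plane and $v\in U\setminus H$. Let $X$ have basis $p,a_1,\dots,a_m$ and let $Y$ have basis $q,b_1,\dots,b_m$. Define $\Lambda(g,H,v)$ to be the quadratic algebra on $V=X\oplus U\oplus Y$ whose space of relations $R$ is spanned by
\[
a_iu-(g_iu)\,b_i\quad(u\in U),\qquad ph\quad(h\in H),\qquad vq .
\]
Thus $\dim V=2m+5$ and $\dim R=3m+3$.

\begin{lemma}\label{lem:family}
The algebra $\Lambda=\Lambda(g,H,v)$ satisfies $\Lambda^!_3=0$. It is Koszul if and only if no vector $g_{i_1}\cdots g_{i_r}v$ lies in $H$.
\end{lemma}

\begin{proof}
We omit tensor signs. We have $R\subset XU\oplus UY$. Comparing middle letters gives $K_3=RV\cap VR\subset XUY$. Since $R\cap XU=pH$ and $R\cap UY=kvq$, we get $K_3=pHY\cap Xvq=0$. So the Koszul complex is
\[
0\to\Lambda\otimes R\to\Lambda\otimes V\to\Lambda\to k\to0 .
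\]
It is exact except possibly at $\Lambda\otimes R$. Hence $\Lambda$ is Koszul if and only if its Hilbert series satisfies
\begin{equation}\label{eq:hilbert}
h_\Lambda(z)^{-1}=1-(2m+5)z+(3m+3)z^2 .
\end{equation}

Let $N$ be the cokernel of the multiplication map
\[
\rho\colon T(X)\otimes R\otimes T(Y)\to T(X)\otimes U\otimes T(Y).
\]
We first show that (\ref{eq:hilbert}) holds if and only if $\rho$ is injective. Fix a basis of $U$. A word with $j$ letters from $U$ factors uniquely as $\gamma_0\beta_1\gamma_1\cdots\beta_j\gamma_j$, where each block $\beta_i$ consists of a letter of $U$, the longest run of letters of $X$ before it, and the longest run of letters of $Y$ after it. The words $\gamma_i$ have no letters from $U$. The only other conditions are that $\gamma_i$ does not end in $X$ if $i<j$, and does not begin in $Y$ if $i>0$. These conditions do not involve the blocks. Applying a relation alters a single block, by an element of the image of $\rho$. Therefore
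\[
h_\Lambda=\sum_{j\geq0}\zeta_j\,h_N^{\,j},
\]
where $\zeta_j(z)$ counts the sequences $(\gamma_0,\dots,\gamma_j)$ by total length. The same count in the free algebra gives
\[
\zeta_j\cdot\frac{(3z)^j}{(1-(m+1)z)^{2j}}=\frac{(3z)^j}{(1-(2m+2)z)^{j+1}} .
\]
Substituting, we find
\[
h_\Lambda^{-1}=1-(2m+2)z-(1-(m+1)z)^2\,h_N .
\]
The map $\rho$ is injective exactly when $(1-(m+1)z)^2h_N=3z-(3m+3)z^2$, and this is (\ref{eq:hilbert}).

The target of $\rho$ is the direct sum of the spaces $\xi U\eta$, where $\xi$ and $\eta$ are words in $X$ and $Y$ respectively. Join the pair $(\xi a_i,\eta)$ to the pair $(\xi,b_i\eta)$. This divides the set of pairs into finite chains, running from
\[
(\xi a_{i_1}\cdots a_{i_r},\ \eta)\qquad\text{to}\qquad(\xi,\ b_{i_1}\cdots b_{i_r}\eta),
\]
where $\xi$ does not end in any $a_i$ and $\eta$ does not begin with any $b_i$. The map $\rho$ is a direct sum over these chains.

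On one chain, the relations of the first kind are linearly independent. The quotient by them is a single copy of $U$, in which
\[
\xi a_{i_1}\cdots a_{i_r}u\,\eta=\xi\,(g_{i_1}\cdots g_{i_r}u)\,b_{i_1}\cdots b_{i_r}\eta .
\]
Identify this copy with the space at the second end of the chain. The remaining relations contribute the plane $H$ if $\xi$ ends in $p$, and the non-zero vector $g_{i_1}\cdots g_{i_r}v$ if $\eta$ begins with $q$. They are linearly dependent exactly when both occur and this vector lies in $H$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
There is no algorithm for either of the following problems.
\begin{enumerate}[a)]
\item For fixed $n\geq2$: given an acyclic quiver with rational quadratic relations, decide whether its algebra is $n$-representation-infinite. For $n=2$, the quiver may be assumed to have three vertices.
\item Given a rational cubic potential on a quiver with one vertex, decide whether its Jacobian algebra is bimodule $3$-Calabi--Yau.
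\end{enumerate}
\end{theorem}

\begin{proof}
Post's correspondence problem is undecidable \cite{Pos46}. It asks, for given pairs $(\alpha_i,\beta_i)$ of non-empty words in the digits $1$ and $2$, whether
\[
\alpha_{i_1}\cdots\alpha_{i_r}=\beta_{i_1}\cdots\beta_{i_r}
\]
for some non-empty sequence of indices. As in \cite{Pat70}, we encode it by matrices. Read the words as decimal numbers, write $|\alpha|$ for the length of $\alpha$, and put
\[
g_i(x_1,x_2,x_3)=\bigl(10^{|\alpha_i|}x_1+\alpha_ix_3,\ 10^{|\beta_i|}x_2+\beta_ix_3,\ x_3\bigr),\qquad H=\{x_1=x_2\}.
\]
Then $(i_1,\dots,i_r)$ is a solution if and only if $g_{i_r}\cdots g_{i_1}(0,0,1)\in H$. Put $v_i=g_i(0,0,1)$. If some $v_i$ lies in $H$, there is a solution. Otherwise, by Lemma \ref{lem:family}, there is a solution if and only if one of the algebras $\Lambda(g,H,v_i)$ is not Koszul.

For each of these algebras, the potential $\omega$ of Proposition \ref{prop:reduction} is computed from $g$, $H$ and $v_i$ by linear algebra over $\mathbb Q$. So an algorithm for b), or for a) with $n=2$, would solve Post's problem.

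For $n>2$, let $\Gamma$ be the tensor product of $n-2$ copies of the Kronecker algebra. It is $(n-2)$-representation-infinite \cite[Theorem 2.10]{HIO14}. The algebra $\nabla_2A\otimes\Gamma$ has an acyclic quiver, quadratic relations and global dimension $n$. By the K\"unneth formula,
\[
\Se_n^{-\ell}(\nabla_2A\otimes\Gamma)\cong\Se_2^{-\ell}(\nabla_2A)\otimes\Se_{n-2}^{-\ell}(\Gamma),
\]
and the last factor is a non-zero module. So $\nabla_2A\otimes\Gamma$ is $n$-representation-infinite if and only if $\nabla_2A$ is $2$-representation-infinite.
\end{proof}

\begin{example}
Take $m=1$, $g_1(x_1,x_2,x_3)=(x_1+x_3,x_2,x_3)$, $v=(0,0,1)$ and $H=\{x_1=\lambda x_3\}$, where $\lambda\in k^\times$. Proposition \ref{prop:reduction} gives a one-parameter family of algebras $\nabla_2A_\lambda$ of constant dimension, on a fixed quiver with three vertices. By Lemma \ref{lem:family}, the algebra $\nabla_2A_\lambda$ is $2$-representation-infinite if and only if $\lambda$ is not a positive integer. So even on a fixed quiver, this property cannot be expressed by finitely many polynomial conditions on the relations.
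\end{example}

\end{document}
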